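\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{All invertible solutions of the reflection equation for the multiparameter trigonometric $A^{(1)}_{n-1}$ vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all invertible meromorphic solutions of the reflection equation for the trigonometric $A^{(1)}_{n-1}$ vertex model with an {\it arbitrary\/} diagonal twist, for every $n\geq2$ and every $q^2\neq1$. Up to a scalar factor, each solution has the form $g(x)K^0(x)g(1/x)^{-1}$, where $K^0$ is an explicit seed and $g$ is a Laurent polynomial. The solutions with a given seed are labelled by affine permutations, and the cycles of the permutation decide exactly which twists are allowed. A solution has at most $n+1$ continuous parameters. This number is attained for at least $2^{n-2}$ different twists.
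\end{abstract}

\section{Introduction}

An integrable vertex model is specified in the bulk by an R-matrix which solves the quantum Yang-Baxter equation (QYBE). On a lattice with open ends one also needs K-matrices which solve the reflection equation (RE) and its dual \cite{Che84,Skl88,Mez91}.

The trigonometric R-matrices of type $A^{(1)}_{n-1}$ form a family. Besides the crossing parameter, they depend on twist parameters $p_{ab}$ \cite{Per81,Res90}. The twist has no effect on the validity of the QYBE, but for $n\geq3$ it changes the set of K-matrices. Two members of the family have been studied in detail.

The first is the untwisted R-matrix. Many solutions were found by direct computation \cite{Dev93,Aba95,Lim02} and from coideal subalgebras \cite{Del03,App22}. Mudrov classified the constant solutions \cite{Mud02}, and Regelskis and Vlaar classified the invertible rational ones for $q$ not a root of unity \cite{Reg18}. These solutions have at most one off-diagonal entry in each row.

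The second is the R-matrix used by Yang and Zhang \cite{Yan04}, which also underlies the multi-species asymmetric exclusion process. They dressed a diagonal K-matrix with a face-vertex intertwiner and obtained a class of solutions with many off-diagonal entries. For this R-matrix the Markovian solutions were classified for $n=3$ in \cite{Cra15}, where it is stressed that the untwisted results cannot be used. Markovian solutions for all $n$ were constructed in \cite{Cra16}, together with a conjecture on their completeness. We know of no published classification of all invertible solutions for this twist and general $n$, or for a general twist.

In this paper we solve the problem for all twists at once. The RE turns out to split into a rigidity condition, which involves neither $q$ nor $p$, and a condition relating $p$ to a permutation attached to the K-matrix. We then classify the rigid matrices.

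Several ideas are borrowed. Dressing a simple solution by a matrix and its reflected inverse is the idea of \cite{Yan04}. Our use of Bruhat cells is modelled on the finite-dimensional Poisson geometry of Evens and Lu \cite{Eve07,Lu16}, and our numerical condition resembles the dimension formula for spherical conjugacy classes \cite{Can05}. The uniqueness proof imitates the index argument of Katz \cite{Kat96}. The proofs rely only on standard facts about the affine Bruhat decomposition and on one Baxterization formula \cite{Isa07}, all of which are stated below.

Section 2 fixes the notation and simplifies the RE. In section 3 we attach an affine permutation to a K-matrix and derive the rigidity criterion. The classification is stated and proved in section 4, which also contains examples and the solution of the dual RE. Section 5 is a short discussion. The computations concerning the seeds are given in the Appendix.

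\section{Multiparameter $A^{(1)}_{n-1}$ reflection equation}

Let $n\geq2$, let $q=e^{-i\eta}$ with $q^2\neq1$, and put $\omega=q-q^{-1}$. A {\it twist\/} is a set of complex numbers $p_{ab}$, $1\leq a,b\leq n$, with $p_{ab}p_{ba}=p_{aa}=1$. In terms of the matrix units $E_{ab}$, define
\begin{align}
S&=\sum_{a,b}q^{\delta_{ab}}p_{ab}\,E_{ba}\otimes E_{ab}+\omega\sum_{a<b}E_{aa}\otimes E_{bb},\qquad S^2=\omega S+1,\\
\check R(x)&=S+\frac{\omega x}{1-x}=\frac{S-xS^{-1}}{1-x},\qquad
R(u)=\frac{\sin u}{\sin(u+\eta)}\,P\check R(e^{2iu}),
\end{align}
where $P$ is the permutation operator. The untwisted R-matrix has $p=1$. The R-matrix of \cite{Yan04} has
\begin{equation}
p_{ab}=q^{-1}\quad\text{for } a<b. \label{YZ}
\end{equation}
The twist will enter only through the products
\begin{equation}
\tau(l,a,j)=p_{la}\,p_{aj}\,p_{jl}.
\end{equation}
The RE reads
\begin{equation}
R_{12}(u_1-u_2)K_1(u_1)R_{21}(u_1+u_2)K_2(u_2)=K_2(u_2)R_{12}(u_1+u_2)K_1(u_1)R_{21}(u_1-u_2). \label{RE}
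\end{equation}
By a {\it solution\/} we always mean a meromorphic $n\times n$ matrix $K(u)$ which satisfies (\ref{RE}) and has $\det K\not\equiv0$.

Put $x=e^{2iu_1}$ and $y=e^{2iu_2}$. For a matrix $Y$ depending rationally on $y$, write
\[
\langle Y\rangle=Y(y)K(u_2)-K(u_2)Y(1/y).
\]
If $\check R(x/y)K_1(u_1)\check R(xy)=\sum_{l,j}\Phi_{lj}\otimes E_{lj}$, then (\ref{RE}) says that all $\langle\Phi_{lj}\rangle$ vanish. To compute $\Phi_{lj}$, set
\[
\alpha=\frac{x}{y-x},\qquad \beta=\frac{xy}{1-xy},\qquad \Pi_j=\sum_{a<j}E_{aa}\quad(1\leq j\leq n+1),
\]
and let $d_{lj}$ be the diagonal matrix with entries
\begin{equation}
d_{lj}(a)=\omega^{-1}q^{\delta_{la}+\delta_{aj}-\delta_{lj}}\,\tau(l,a,j). \label{d}
\end{equation}
The coefficient of $E_{lj}$ in the second tensor factor of $\check R(x/y)$ is $q^{\delta_{lj}}p_{lj}E_{jl}+\omega\delta_{lj}(\Pi_j+\alpha)$. For $\check R(xy)$ one replaces $\alpha$ by $\beta$. Multiplying out, with $K=K(u_1)$, we get
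\begin{align}
\Phi_{lj}&=\omega q^{\delta_{lj}}p_{lj}\Psi_{lj}+\omega^2\delta_{lj}G_j,\qquad G_j=(\Pi_j+\alpha)K(\Pi_j+\beta),\label{Phi}\\
\Psi_{lj}&=K_{lj}d_{lj}+(\Pi_l+\alpha)KE_{jl}+E_{jl}K(\Pi_j+\beta).\label{Psi}
\end{align}
In particular
\begin{equation}
\Psi_{jj}=G_{j+1}-G_j+(q\omega)^{-1}K_{jj}\,{\rm id}. \label{Psijj}
\end{equation}

\begin{Lemma}\label{L1}
The RE is equivalent to $\langle\Psi_{lj}\rangle=0$ for all $l,j$. Every solution satisfies $[K(u_1),K(u_2)]=0$ and is, up to a scalar factor, a rational function of $e^{2iu}$.
\end{Lemma}

\begin{proof}
For $l\neq j$ the matrices $\Phi_{lj}$ and $\Psi_{lj}$ are proportional. By (\ref{Psijj}), the systems $\{\langle\Phi_{jj}\rangle=0\}$ and $\{\langle\Psi_{jj}\rangle=0\}$ both have the form $\langle G_{j+1}\rangle=\gamma\langle G_j\rangle$, with $\gamma=q^{-2}$ and $\gamma=1$ respectively. Now
\[
\langle G_1\rangle=\alpha\beta\,[K(u_1),K(u_2)],\qquad \langle G_{n+1}\rangle=x^{-2}\langle G_1\rangle .
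\]
Either system therefore forces $(x^{-2}-\gamma^n)\langle G_1\rangle=0$, and so is equivalent to the vanishing of all $\langle G_j\rangle$. This proves the equivalence and the commutativity.

Fix a generic $u_1$. The residue of $\Psi_{lj}$ at $y=x$ is $xK(u_1)E_{jl}$, so the $\Psi_{lj}$ form a basis of the matrix algebra over $\CC(y)$. Consider the linear system $\Psi_{lj}(y)X=X\Psi_{lj}(1/y)$ over the field of meromorphic functions of $u_2$. If $X$ solves it, then $XK(u_2)^{-1}$ commutes with every $\Psi_{lj}$ and is a scalar. So the solution space is one-dimensional. Since the coefficients lie in $\CC(y)$, it is spanned by a rational matrix.
\end{proof}

From now on K-matrices are rational functions $K(x)$ of $x=e^{2iu}$. We identify them with their Laurent expansions at $x=0$.

\section{Intertwining relations and the associated affine permutations}

\subsection{The type of a matrix}

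Let $\cF$, $\cP$ and $\fh$ be the algebras of $n\times n$ matrices over $\CC((x))$, of matrices over $\CC[x,x^{-1}]$, and of constant diagonal matrices. For $Y\in\cP$ put $Y^*(x)=Y(1/x)$. Units of $\cP$ act on matrices by
\begin{equation}
g\cdot K=gK(g^*)^{-1}.
\end{equation}
We call $g\cdot K$ {\it gauge equivalent\/} to $K$ if $\det g$ is constant. Conjugation by an invertible element of $\fh$ is called {\it diagonal conjugation}.

For $X=\sum_tX^{(t)}x^t\in\cF$, let $\dg X$ be the diagonal part of $X^{(0)}$. Let $X_+$ (resp.\ $X_-$) be the sum of $\sum_{t<0}X^{(t)}x^t$ and the strictly upper (resp.\ lower) triangular part of $X^{(0)}$. Then
\[
\fB=\{X\mid X_+=0\},\qquad \fB'=\{X\mid X_-=0\}
\]
are algebras, and $\dg$ is multiplicative on each of them. Moreover $(X_+)^*\in\fB'$ and $(X_-)^*\in\fB$.

We extend the matrix units to all integer indices by $E_{r+n,s}=xE_{rs}=E_{r,s-n}$. Thus $E_{rs}\in\fB$ if and only if $r\geq s$, and $E^*_{rs}\in\fB'$ if and only if $r\leq s$. The residue of $r$ in $\{1,\dots,n\}$ is denoted by $\bar r$.

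Consider bijections $\sigma$ of $\ZZ$ with $\sigma(r+n)=\sigma(r)-n$. Equivalently, $-\sigma$ is an extended affine permutation. For $1\leq a\leq n$ write $\sigma(a)=\pi(a)+n\epsilon_a$ with $\pi\in S_n$, and put
\begin{equation}
w_\sigma=\sum_{a=1}^nx^{\epsilon_a}E_{a,\pi(a)},\qquad\text{so that}\qquad w_\sigma^{-1}E_{rs}w_\sigma=E^*_{\sigma(r)\sigma(s)}. \label{w}
\end{equation}
An {\it ascent\/} of $\sigma$ is a pair $r<s$ with $\sigma(r)<\sigma(s)$. This forces $\bar r\neq\bar s$. Let $\ell(\sigma)$ be the number of ascents modulo simultaneous translation by $n$. Let $c(\sigma)$ be the number of cycles of $\pi$, fixed points included.

For $\bar r\neq\bar s$, let $t_{rs}$ exchange $r+nk$ and $s+nk$ for all $k\in\ZZ$. The {\it Bruhat order\/} is generated by the steps
\begin{equation}
\sigma<\sigma t_{rs}\qquad(r<s,\quad \bar r\neq\bar s,\quad \sigma(r)>\sigma(s)). \label{step}
\end{equation}
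We use three standard facts \cite{Iwa65,Kum02,Bjo05}. They take their usual form after right multiplication by the antidiagonal permutation matrix, which conjugates $\fB'$ to $\fB$.
\begin{itemize}
\item[(B1)] Every invertible $K\in\cF$ can be written as $K=Bw_\sigma B'$ with $B\in\fB^\times$, $B'\in\fB'^\times$ and a unique $\sigma$, which we call the {\it type\/} of $K$. One may take $B$ in the group
$U_\sigma=1+{\rm span}\{E_{sr}\mid (r,s)\text{ is an ascent of }\sigma\}$.
\item[(B2)] If $\sigma<\sigma'$, there is a chain of steps (\ref{step}) from $\sigma$ to $\sigma'$, each of which raises $\ell$ by one.
\item[(B3)] Let $K_\zeta$ depend polynomially on $\zeta$, with determinant independent of $\zeta$. If $K_\zeta$ has type $\sigma$ for all $\zeta\neq0$, then $K_0$ has type $\leq\sigma$.
\end{itemize}
If $K$ has type $\sigma$, then
\begin{equation}
XK=KX',\quad X\in\fB,\ X'\in\fB'\qquad\Longrightarrow\qquad(\dg X)_a=(\dg X')_{\pi(a)}. \label{match}
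\end{equation}
To see this, compare the $(a,\pi(a))$ entries in $(B^{-1}XB)w_\sigma=w_\sigma(B'X'B'^{-1})$.

\subsection{Rigidity}

Let $K$ be an invertible rational matrix of type $\sigma$. Define
\[
\partial Y=YK-KY^*\quad(Y\in\cP),\qquad \cC_K=\ker\partial,\qquad \cT_K=\partial\cP,\qquad \cI_K=\fB K+K\fB'.
\]
The space $\cC_K$ is an algebra, and $\partial\fh\subset\cT_K\cap\cI_K$. We call $K$ {\it rigid\/} if
\begin{equation}
\cT_K\cap\cI_K=\partial\fh.
\end{equation}
The {\it blocks\/} of $K$ are the connected components of the graph on $\{1,\dots,n\}$ which joins $l$ and $j$ whenever $K_{lj}\neq0$. A twist is {\it compatible\/} with a permutation $\pi$ if
\begin{itemize}
\item[(C1)] $\tau(l,a,j)=q^{-1}$ whenever $l,a,j$ are distinct and occur in this cyclic order in a cycle of $\pi$;
\item[(C2)] $\tau(l,a,j)=\tau(l,b,j)$ whenever $l,j$ lie in one cycle and $a,b$ in another.
\end{itemize}

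\begin{Proposition}\label{P1}
{\rm(i)} $K$ is rigid if and only if $\dim(\cT_K\cap\cI_K)=n-c(\sigma)$. In that case the blocks of $K$ are the cycles of $\pi$.

{\rm(ii)} $K$ solves the RE if and only if $K$ is rigid and $p$ is compatible with $\pi$.
\end{Proposition}

\begin{proof}
For $Z\in\cF$ put
\[
N(Z)=(KZ)_++\big((ZK)_-\big)^*,\qquad N^t_{lj}=N(x^{-t}E_{jl}).
\]
Expand (\ref{Psi}) at $x=0$, using $\alpha=\sum_{k\geq1}(x/y)^k$ and $\beta=\sum_{k\geq1}(xy)^k$. The coefficient of $x^t$ is $N^t_{lj}(y)+K^{(t)}_{lj}d_{lj}$. By Lemma \ref{L1}, the RE is equivalent to
\begin{equation}
N^t_{lj}+K^{(t)}_{lj}d_{lj}\in\cC_K\qquad\text{for all } l,j,t. \label{modes}
\end{equation}

An element $Y\in\cP$ lies in $N(Z)+\fh$ exactly when $Y-KZ\in\fB$ and $Y^*-ZK\in\fB'$. In that case
\begin{equation}
\partial Y=(Y-KZ)K-K(Y^*-ZK)\in\cI_K. \label{dY}
\end{equation}
Conversely, if $\partial Y=XK-KX'$ with $X\in\fB$ and $X'\in\fB'$, then $Z=K^{-1}(Y-X)$ has both properties. Hence $\partial^{-1}(\cI_K)=N(\cF)+\fh$, and
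\begin{equation}
K\text{ is rigid}\iff N(\cF)\subset\cC_K+\fh. \label{rig}
\end{equation}
The $N^t_{lj}$ span $N(\cF)$. So (\ref{modes}) shows that every solution is rigid.

A matrix $h\in\fh$ lies in $\cC_K$ exactly when it is constant on blocks. By (\ref{match}) it is then constant on cycles. Thus every cycle lies in a block, and $\dim\partial\fh\geq n-c(\sigma)$. This gives the ``if'' part of (i).

Now let $K$ be rigid. Fix $l,j,t$ and choose $h\in\fh$ with $Y=N^t_{lj}+h\in\cC_K$. For $Z=x^{-t}E_{jl}$ we have
\[
\dg(Y-KZ)=h-K^{(t)}_{lj}E_{ll},\qquad \dg(Y^*-ZK)=h-K^{(t)}_{lj}E_{jj}.
\]
So (\ref{dY}) and (\ref{match}) give
\begin{equation}
h_a-h_{\pi(a)}=K^{(t)}_{lj}\,(\delta_{al}-\delta_{\pi(a)j})\qquad\text{for all } a. \label{h}
\end{equation}
Summing over the cycle of $l$, we find that $K_{lj}=0$ unless $j$ is in the same cycle. Therefore blocks and cycles coincide, and (i) follows.

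Equation (\ref{h}) determines $h$ exactly up to $\cC_K\cap\fh$. Hence, for rigid $K$, (\ref{modes}) holds if and only if
\begin{equation}
d_{lj}(a)-d_{lj}(\pi(a))=\delta_{al}-\delta_{\pi(a)j}\qquad\text{for all } a, \label{star}
\end{equation}
whenever $K_{lj}\neq0$. For $l=j$ this is true by (\ref{d}).

Let $l\neq j$ lie in one cycle. Then $\omega d_{lj}(l)=\omega d_{lj}(j)=q$, and $q-\omega=q^{-1}$. So (\ref{star}) says that $\tau(l,\cdot\,,j)$ equals $q^{-1}$ on the open arc from $l$ to $j$, equals $q$ on the open arc from $j$ to $l$, and is constant on every other cycle. Compatibility is this statement for {\it all\/} such pairs $(l,j)$. The statement for one pair can also be written as $d_{lj}(a)/d_{lj}(\pi(a))=q^{2\delta_{al}-2\delta_{\pi(a)j}}$, that is, as
\[
\theta_a(l)=\theta_a(j)\ \text{ for all } a,\qquad\text{where}\quad \theta_a(l)=q^{-\delta_{la}-\delta_{l\pi(a)}}\,p_{la}/p_{l\pi(a)}.
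\]
This is an equivalence relation between $l$ and $j$. If it holds whenever $K_{lj}\neq0$, it holds throughout each block. This proves (ii).
\end{proof}

\subsection{An index formula}

\begin{Proposition}\label{P2}
Let $K^0$ be rigid of type $\sigma^0$, and let $K$ be gauge equivalent to $K^0$ and of type $\sigma$. Then $K$ is rigid if and only if
\begin{equation}
\ell(\sigma)+c(\sigma)=\ell(\sigma^0)+c(\sigma^0). \label{tight}
\end{equation}
In that case every $\widetilde K$ of type $\sigma$ which is gauge equivalent to $K^0$ is diagonally conjugate to $K$.
\end{Proposition}

\begin{proof}
Let $K=g\cdot K^0=Bw_\sigma B'$ and $\widetilde K=\tilde g\cdot K^0=\widetilde Bw_\sigma\widetilde B'$. Put
\[
\cT=\{YK-\widetilde KY^*\mid Y\in\cP\},\qquad \cI=\fB K+\widetilde K\fB'.
\]
We claim that
\begin{equation}
\dim(\cT\cap\cI)=n-c(\sigma^0)+\ell(\sigma)-\ell(\sigma^0). \label{index}
\end{equation}
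First, $\cT+\cI=\cF$, because for any $X\in\cF$
\[
XK=\big(X_+K-\widetilde K(X_+)^*\big)+(X-X_+)K+\widetilde K(X_+)^*.
\]
In the same way $\cT_{K^0}+\cI_{K^0}=\cF$.

For a $\CC[[x]]$-lattice $\cJ\subset\cF$, put $\vol\cJ=\dim\cJ/(\cJ\cap\fB)-\dim\fB/(\cJ\cap\fB)$. Left or right multiplication by an invertible $A\in\cF$ changes $\vol$ by $-n\ord\det A$, where $\ord$ is the order at $x=0$. Since $\cI=\widetilde B(\fB+w_\sigma\fB'w_\sigma^{-1})w_\sigma B'$, formula (\ref{w}) gives
\[
\vol\cI=\ell(\sigma)-n\ord\det K,\qquad\text{and likewise}\qquad \vol\cI_{K^0}=\ell(\sigma^0)-n\ord\det K^0.
\]
Here $\det K=\det K^0$.

The map $X\mapsto\tilde g^{-1}Xg^*$ preserves $\vol$ and takes $\cT$ onto $\cT_{K^0}$. It takes $\cI$ onto a lattice $\cJ$ with $\cT_{K^0}+\cJ=\cF$. For any lattice $\cJ'\supset\cJ$ we then have
\[
(\cT_{K^0}\cap\cJ')/(\cT_{K^0}\cap\cJ)\cong\cJ'/\cJ,
\]
and the same holds with $\cI_{K^0}$ in place of $\cJ$. Taking $\cJ'=\cJ+\cI_{K^0}$ in both cases, we obtain
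\[
\dim(\cT\cap\cI)-\dim(\cT_{K^0}\cap\cI_{K^0})=\vol\cI-\vol\cI_{K^0}.
\]
With Proposition \ref{P1}(i), this is (\ref{index}). The choice $\widetilde K=K$ proves the first assertion.

Assume (\ref{tight}). The map $h\mapsto hK-\widetilde Kh$ sends $\fh$ into $\cT\cap\cI$, which has dimension $n-c(\sigma)$. Its kernel therefore has dimension at least $c(\sigma)$. For $h$ in the kernel,
\[
(\widetilde B^{-1}hB)w_\sigma=w_\sigma(\widetilde B'hB'^{-1}),
\]
so $h_{\pi(a)}$ is a fixed non-zero multiple of $h_a$. Evaluation at one point of each cycle is thus injective on the kernel, and hence bijective. The element $h$ with all these values equal to $1$ is invertible, and $\widetilde K=hKh^{-1}$.
\end{proof}

\section{All invertible solutions to the reflection equation}

We begin with the statement. Write $n=z+2k+m$ with non-negative integers $z,k,m$, and divide $\{1,\dots,n\}$ into consecutive intervals $I_0,I,I_1,I'$ of lengths $z,k,m,k$. The map $a\mapsto a'=n+z+1-a$ exchanges $I$ and $I'$. For $\lambda,\mu\in\CC^\times$ put
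\begin{equation}
L=\sum_{a\in I}\big(E_{aa'}-\lambda\mu E_{a'a}+(\lambda+\mu)E_{a'a'}\big)+\lambda\sum_{a\in I_1}E_{aa}. \label{L}
\end{equation}
A {\it seed\/} is a matrix
\begin{equation}
K^0=\Omega^\nu\cdot\frac{x-L}{1-xL},\qquad \Omega=\sum_{a=1}^{n-1}E_{a+1,a}+xE_{1n},\qquad 0\leq\nu<n. \label{seed}
\end{equation}
The seeds are not new: they are, in another parametrization, the symmetric and diagonal untwisted solutions of \cite{Reg18}. In the Appendix we check that they are rigid, and that for $\nu=0$ their type is
\begin{equation}
\sigma^0(a)=a+n\ \ (a\in I_0),\qquad \sigma^0(a)=a'\ \ (a\in I\cup I'),\qquad \sigma^0(a)=a\ \ (a\in I_1). \label{s0}
\end{equation}
For general $\nu$ it is replaced by $a\mapsto\sigma^0(a-\nu)+\nu$. We call $\sigma$ {\it admissible\/} for $K^0$ if
\begin{equation}
\sigma\geq\sigma^0\qquad\text{and}\qquad \ell(\sigma)+c(\sigma)=\binom z2+\binom m2+n-k. \label{adm}
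\end{equation}
The right-hand side is $\ell(\sigma^0)+c(\sigma^0)$.

\begin{Theorem}\label{T}
Let $n\geq2$, $q^2\neq1$, and let $p$ be any twist.
\begin{itemize}
\item[{\rm(a)}] For every seed $K^0$ and every admissible $\sigma$ there is a matrix
\[
K_\sigma(x)=g(x)K^0(x)g(1/x)^{-1},\qquad g\in\cP,\quad \det g=1,
\]
of type $\sigma$. It is unique up to diagonal conjugation, and is obtained from $K^0$ by at most $n-1$ applications of the rule (\ref{rule}) below. Conversely, $K_\sigma$ determines $\sigma$, and it determines $K^0$ up to diagonal conjugation.
\item[{\rm(b)}] $K_\sigma$ solves the RE if and only if $p$ satisfies {\rm(C1)} and {\rm(C2)} for $\pi=\sigma\bmod n$.
\item[{\rm(c)}] Up to a scalar factor and diagonal conjugation, there are no other invertible meromorphic solutions.
\end{itemize}
\end{Theorem}

The matrices $K_\sigma$ do not depend on $q$. From (\ref{seed}) they satisfy $K_\sigma(x)K_\sigma(1/x)={\rm id}$, and $K_\sigma(1)={\rm id}$ if $\lambda,\mu\neq1$.

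\subsection{Construction of the solutions}

A step (\ref{step}) multiplies $\pi$ by the transposition of $\bar r$ and $\bar s$. It lowers $c$ by one if these lie in different cycles, and raises $c$ by one otherwise. By (B2), $\sigma$ is therefore admissible exactly when it is reached from $\sigma^0$ by steps which raise $\ell$ by one and merge two cycles. There are at most $n-1$ such steps.

Suppose that $K_\sigma$ has been constructed, and let $\sigma<\sigma t_{rs}$ be such a step. By Proposition \ref{P2}, $K_\sigma$ is rigid, so its blocks are the cycles of $\pi$. Applying (B1) to each block, write $K_\sigma=Bw_\sigma B'$ with $B$ block diagonal. Put $X=BE_{rs}B^{-1}$ and
\begin{equation}
K_{\sigma t_{rs}}=(1+X_+)\cdot K_\sigma=K_\sigma+X_+K_\sigma-K_\sigma(X_+)^*. \label{rule}
\end{equation}
The non-zero entries of $X$ have their rows in the cycle of $\bar r$ and their columns in the cycle of $\bar s$. Any product of two matrices with this property vanishes. This gives the second equality in (\ref{rule}), as well as
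\[
\det(1+X_+)=1,\qquad (1+X_+)^*\in\fB'^\times,\qquad 1+X_+=(1+X_+-X)(1+X),
\]
where $1+X_+-X\in\fB^\times$. So the matrix (\ref{rule}) has the same type as $(1+E_{rs})w_\sigma$. Now
\[
1+E_{rs}=(1+E_{sr})(1-E_{rr}-E_{ss}+E_{rs}-E_{sr})(1+E_{sr}).
\]
Here $E_{sr}\in\fB$, and $w_\sigma^{-1}E_{sr}w_\sigma\in\fB'$ because $\sigma(s)<\sigma(r)$. The type is therefore $\sigma t_{rs}$, as required.

This proves existence, and uniqueness is Proposition \ref{P2}. The rule (\ref{rule}) leaves the existing blocks unchanged and fills only one of the two rectangles between the merged blocks. Hence $K^0$ is recovered from $K_\sigma$ by erasing every entry whose transposed entry is zero. Part (a) is proved. Since $K_\sigma$ is rigid, part (b) is Proposition \ref{P1}(ii).

\subsection{Proof of completeness}

Let $K$ be a rational solution of type $\sigma$. We show by induction on $\ell(\sigma)$ that $K$ is gauge equivalent to a matrix $fK^0$ of type $\leq\sigma$, where $f$ is a scalar function and $K^0$ is a seed. This is enough. Indeed, division by $f$ shifts both types by the same multiple of $n$. The type of $K/f$ is then admissible by Propositions \ref{P1} and \ref{P2}, and (c) follows from the uniqueness in Proposition \ref{P2}.

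Write $K=Bw_\sigma B'$ with $B\in U_\sigma$. Let $B[s,r]$ denote the coefficient of $E_{sr}$ in $B$, and similarly for $B^{-1}$. We first note that, for an ascent $(r,s)$,
\begin{equation}
E_{rs}\in\cC_K\quad\Longrightarrow\quad B[s,r]=B^{-1}[s,r]=0. \label{van}
\end{equation}
Indeed, $E_{rs}K=KE_{rs}^*$ gives $B^{-1}E_{rs}B=w_\sigma(B'E^*_{rs}B'^{-1})w_\sigma^{-1}$. The bracket has $\dg=0$, so $\dg(B^{-1}E_{rs}B)=0$. All diagonal entries of $B^{\pm1}$ equal $1$. Hence the entries of $\dg(B^{-1}E_{rs}B)$ at $\bar r$ and $\bar s$ are $B[s,r]$ and $B^{-1}[s,r]$.

Suppose that $E_{rs}\in\cC_K$ for every ascent. Then $B=1$ by (\ref{van}). By Lemma \ref{L3} of the Appendix, $K$ is a seed up to a scalar factor and diagonal conjugation, and we are done.

Otherwise choose an ascent $(r,s)$ with $E_{rs}\notin\cC_K$ and $s-r$ minimal. Consider
\[
X=BE_{rs}B^{-1}=\sum_{r'\geq r,\ s'\leq s}B[r',r]\,B^{-1}[s,s']\,E_{r's'}.
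\]
Take a term with $r'<s'$. If $r'\neq r$, then $(r,r')$ is either not an ascent or a shorter ascent. In both cases $B[r',r]=0$, in the second by (\ref{van}). In the same way the term vanishes if $s'\neq s$. Thus $X_+=E_{rs}$.

By (\ref{w}) we have $K^{-1}XK\in\fB'$, so $N(K^{-1}X)=E_{rs}$. Since $K$ is rigid, (\ref{rig}) provides $h\in\fh$ with
\[
Y=h+E_{rs}\in\cC_K.
\]
If $h_{\bar r}=h_{\bar s}$, then $E_{rs}$ is the nilpotent part of $Y$. It is then a polynomial in $Y$ with complex coefficients and lies in $\cC_K$, contrary to our choice. So $h_{\bar r}\neq h_{\bar s}$, and
\[
Y=ghg^{-1},\qquad g=1+\frac{E_{rs}}{h_{\bar s}-h_{\bar r}}.
\]

The matrix $K^1=g^{-1}\cdot K$ commutes with $h$. Conjugating $K=g\cdot K^1$ by $e^{vh}$, $v\in\CC$, we see that $(1+\zeta E_{rs})\cdot K^1$ is diagonally conjugate to $K$ for every $\zeta\neq0$. Diagonal conjugation preserves the RE and the type. Letting $\zeta\to0$, we conclude that $K^1$ is a solution for the same twist. By (B3) its type is $\sigma^1\leq\sigma$.

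If $\sigma^1=\sigma$, then $K$ and $K^1$ have the same blocks by Proposition \ref{P1}(i). Then $h\in\cC_K$, and again $E_{rs}\in\cC_K$. Hence $\sigma^1<\sigma$, and the induction hypothesis applies to $K^1$. This completes the proof of Theorem \ref{T}.

\subsection{Special twists and explicit families}

{\it Number of parameters.} For each $n$ there are finitely many choices of $z,k,m,\nu$ and $\sigma$. Diagonal conjugation of $K_\sigma$ gives $n-c(\sigma)$ parameters, and the seed gives at most two. Apart from the scalar factor, a family of solutions thus has at most $n+1$ parameters. This number requires $\pi$ to be an $n$-cycle, and then (C1) fixes every $\tau(l,a,j)$. Twists governed by a cyclic order in this way also occur in Schedler's work on the associative Yang-Baxter equation \cite{Sch03}.

{\it Generic twist.} Here (C1) excludes cycles of length at least three, and (C2) excludes two cycles of length two. Every solution is diagonal apart from at most one $2\times2$ block.

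{\it The twist (\ref{YZ}).} Here $\tau(l,a,j)=q^{-1}$ if the triple is cyclically increasing, and $\tau(l,a,j)=q$ if it is cyclically decreasing. So the solutions for the R-matrix of \cite{Yan04} are exactly the $K_\sigma$ for which {\it the cycles of $\pi$ are increasing and form a non-crossing partition}. The list contains the solutions of \cite{Yan04}. These are written there with $n+2$ parameters, which is consistent with our bound: the parameter $\lambda_n$ only rescales the columns of the intertwiner and cancels from the K-matrix.

{\it No twist.} For $p=1$, compatibility means that $\pi$ is an involution. This explains the shape of the solutions in \cite{Reg18} and covers roots of unity as well. The pairs of a triangular solution may cross, as in \cite{Mud02}. For example, let $n=4$ and $\Lambda=\lambda(E_{33}+E_{44})+E_{13}+E_{42}$. The matrix $(x-\Lambda)(1-x\Lambda)^{-1}$ is conjugate to the seed with $z=m=2$. Its type takes the values $3,8,5,2$ on $1,2,3,4$, so $\ell+c=4+2$ and (\ref{tight}) holds. We did not find this solution among the normal forms in the arXiv version of \cite{Reg18}, whose pairs are nested.

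{\it Families with $n+1$ parameters.} Split $\{2,\dots,n-1\}$ in any way into $A=\{a_1<\dots<a_r\}$ and $A'=\{b_1<\dots<b_s\}$. With $e_a$ the standard basis vectors, put
\begin{equation}
\Lambda=\lambda\,{\rm id}+\Big(e_1+\sum_{b\in A'}e_b+e_n\Big)\Big(-\lambda e_1+\sum_{a\in A}e_a+\mu e_n\Big)^T,\qquad K(x)=\frac{x-\Lambda}{1-x\Lambda}. \label{ex}
\end{equation}
Let $L$ be the matrix (\ref{L}) with $z=0$ and $k=1$. Both $\Lambda-\lambda$ and $L-\lambda$ have rank one and trace $\mu-\lambda$. So $K$ is conjugate to the corresponding seed by a constant matrix.

The type of $K$ is that of $\Lambda$. Set $b_0=1$ and $a_{r+1}=b_{s+1}=n$. Row $1$ of $\Lambda$ starts in column $a_1$. Row $1$ minus $\lambda^{-1}$ times the sum of rows $a_1,\dots,a_t$ starts in column $a_{t+1}$. Row $b_t$ minus row $b_{t-1}$ starts in column $b_{t-1}$. Hence all $\epsilon_a$ vanish and
\[
\pi=(1,a_1,\dots,a_r,n,b_s,\dots,b_1).
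\]
This cycle is a Coxeter element of $S_n$ and has $n-1$ inversions. Thus
\[
\ell+c=\binom n2-(n-1)+1=\binom{n-2}2+n-1,
\]
which is (\ref{tight}). It follows that (\ref{ex}) solves the RE for the twist with $p_{ab}=q^{-1}$ whenever $a$ precedes $b$ in the list $1,a_1,\dots,a_r,n,b_s,\dots,b_1$. Together with diagonal conjugation, this gives families with $n+1$ parameters for $2^{n-2}$ different functions $\tau$. The twist (\ref{YZ}) is the case $A'=\emptyset$.

\subsection{Solutions of the dual RE}

Let $M=\sum_aq^{2a}E_{aa}$. The partial transposes of $R_{12}$ and $R_{21}$ contain the twist only in their eigenvalues on the vectors $e_a\otimes e_b$ with $a\neq b$, through the factors $p_{ab}$ and $p_{ba}$. These cancel in the crossing-unitarity relation. So for every twist the dual RE has the form used in \cite{Yan04}:
\begin{align}
&R_{12}(u_2-u_1)K^+_1(u_1)M_1^{-1}R_{21}(-u_1-u_2-n\eta)M_1K^+_2(u_2)\nonumber\\
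&\qquad=M_1K^+_2(u_2)R_{12}(-u_1-u_2-n\eta)M_1^{-1}K^+_1(u_1)R_{21}(u_2-u_1). \label{DRE}
\end{align}
Since $M_1M_2$ commutes with $R_{12}$, the standard substitution \cite{Mez91}
\[
K^+(u)=K(-u-n\eta/2)\,M
\]
turns (\ref{DRE}) into (\ref{RE}). Theorem \ref{T} therefore also gives all invertible solutions of the dual RE.

\section{Discussions}

We have found all invertible K-matrices of the multiparameter trigonometric $A^{(1)}_{n-1}$ vertex model. There is a single list of matrices $K_\sigma$, independent of $q$ and $p$, and each R-matrix selects from it those whose cycles satisfy (C1) and (C2). In particular, the difference between the sparse untwisted solutions and the solutions of \cite{Yan04} comes from (C1), which allows a block of size three or more only when the products $\tau$ on that block equal $q^{\pm1}$.

We have not treated solutions with $\det K\equiv0$, for which the type is not defined, nor the twisted (soliton non-preserving) reflection equation. It would also be interesting to diagonalize the double-row transfer matrices built from the families (\ref{ex}).

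\section*{Appendix: The seeds}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We call $K\mapsto\Omega\cdot K$ a {\it rotation}; compare \cite{Reg18}. Since $\Omega^n=x$, its $n$-th power is multiplication by $x^2$. We have $\Omega E_{rs}\Omega^{-1}=E_{r+1,s+1}$. So $\Omega$ normalizes $\fB$, $\cP$ and $\fh$, and $\Omega^*$ normalizes $\fB'$. A rotation therefore preserves rigidity, conjugates $\cC_K$ by $\Omega$, and replaces $\sigma(a)$ by $\sigma(a-1)+1$.

For any $K=L+xL'+O(x^2)$ one has
\begin{equation}
N^0_{lj}=\Pi_lLE_{jl}+E_{jl}L\Pi_j,\qquad
N^1_{lj}=\Pi_lL'E_{jl}+E_{jl}L'\Pi_j+x^{-1}LE_{jl}+xE_{jl}L. \label{N01}
\end{equation}

\begin{Lemma}
Seeds are rigid. For $\nu=0$ their type is (\ref{s0}).
\end{Lemma}

\begin{proof}
It suffices to take $\nu=0$. Block by block one sees that $w_{\sigma^0}^{-1}(x-L)\in\fB'^\times$. Also $1-xL\in\fB'^\times$. This gives the type.

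By Proposition \ref{P1}(ii), it remains to show that $K^0$ solves the RE for $p=1$. We use \cite[Proposition 1]{Isa07} (see also \cite{Kul06}): if $S^2=\omega S+1$ and $L_1$ commutes with $SL_1S$, then $(L-x)(L-x^{-1})^{-1}$ solves the RE for $\check R(x)\propto S-xS^{-1}$. This matrix is a scalar multiple of $K^0$.

The components of $SL_1S$ are given by (\ref{Phi})--(\ref{Psijj}) with $K=L$ and $\alpha=\beta=0$. So we must show that $L$ commutes with every $\Pi_jL\Pi_j$, and with $L_{lj}d_{lj}$ and $N^0_{lj}$ for $l\neq j$. The first matrix is a sum of complete blocks of $L$, since $L_{aa}=0$ for $a\in I$. The second is diagonal and constant on blocks.

For the third, conjugate $L$ so that $L_{aa'}=L_{a'a}=\chi$ with $\chi^2=-\lambda\mu$. Then $L^T=L$ and $(N^0_{lj})^T=N^0_{jl}$, so the following cases suffice.
\begin{itemize}
\item If $j\in I_0$, or if $j\in I$ and $j<l\leq j'$, then $N^0_{lj}=0$.
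\item If $j<l$ are both in $I_1$, then $N^0_{lj}=\lambda E_{jl}$, which commutes with $L$.
\item If $j=a'$ with $a\in I$ and $a<l<a'$, then $N^0_{lj}=\chi e_ae_l^T+e_{a'}e_l^TL$. Its commutator with $L$ is $e_{a'}e_l^T(L-\lambda)(L-\mu)=0$. \qedhere
\end{itemize}
\end{proof}

\begin{Lemma}\label{L3}
Let $K\in w_\sigma\fB'^\times$ be a rational solution with $E_{rs}\in\cC_K$ for every ascent $(r,s)$ of $\sigma$. Then $K$ is a seed, up to a scalar factor and diagonal conjugation.
\end{Lemma}

\begin{proof}
We use (\ref{modes}) in the form: $N^t_{lj}\in\cC_K$ whenever $K^{(t)}_{lj}=0$.

{\it The case $\pi={\rm id}$.} Here $K$ is diagonal and $\epsilon_a=\ord K_{aa}$. For $l<j$ we have
\[
N^t_{lj}=\psi E_{jl},\qquad \psi=\sum_{v<t}K^{(v)}_{jj}x^{v-t}+\sum_{v\leq t}K^{(v)}_{ll}x^{t-v},
\]
and so $\psi K_{ll}=\psi^*K_{jj}$. Take $t=\min(\epsilon_l,\epsilon_j+1)$. Up to a non-zero constant, $\psi$ equals $1$, $1-\lambda/x$ with $\lambda\neq0$, or $1/x$, according as $\epsilon_l-\epsilon_j$ is $\leq0$, $=1$ or $\geq2$. Correspondingly
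\[
\frac{K_{ll}}{K_{jj}}=1,\qquad \frac{x(1-\lambda x)}{x-\lambda},\qquad\text{or}\qquad x^2.
\]
In particular $\epsilon_1\geq\dots\geq\epsilon_n\geq\epsilon_1-2$. An inverse rotation moves the first diagonal entry to the end and divides it by $x^2$. Do this for all entries of order $\epsilon_n+2$. The result is a scalar multiple of a seed with $k=\nu=0$.

{\it The case $\pi\neq{\rm id}$: the type.} Call an integer {\it moved\/} if its residue is not fixed by $\pi$. For an ascent $(r,s)$, the relation $E_{rs}K=KE^*_{rs}$ shows that row $\bar s$ and column $\bar r$ of $K$ have no off-diagonal entries. But $K_{a,\pi(a)}\neq0$ for all $a$, because $K\in w_\sigma\fB'^\times$. So no ascent contains a moved integer.

It follows that for moved $r<r'$, $\sigma$ maps $[r,r']$ onto $[\sigma(r'),\sigma(r)]$. Hence $r+\sigma(r)$ has the same value $\gamma$ for all moved $r$. As $\sigma(r)$ is again moved, $\pi$ is an involution.

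No moved $r$ satisfies $2r\equiv\gamma \pmod n$. So the open interval with endpoints $(\gamma\pm n)/2$ contains exactly one representative of each moved residue. These representatives have the form
\[
r_1<\dots<r_k<\gamma-r_k<\dots<\gamma-r_1.
\]
After rotations we may assume that $\gamma-r_1=n$, and then $r_1=z+1$ with $z\geq0$. The rotated matrix is rigid and its permutation is an involution, so it solves the RE for $p=1$. The other hypotheses are also preserved.

An unmoved $a\in[z+1,n]$ is mapped into $[z+1,n]$, so $\sigma(a)=a$. It forms no ascent with $r_k$ or $\gamma-r_k$, so it lies between them. Finally, $\sigma$ maps $[0,z+1]$ onto $[n,n+z+1]$, so $\sigma(a)=a+n$ for $1\leq a\leq z$. Thus $\sigma$ is given by (\ref{s0}).

{\it The case $\pi\neq{\rm id}$: the entries.} The blocks of $K$ are the pairs $\{a,a'\}$ and the points of $I_0\cup I_1$. From $K\in w_\sigma\fB'^\times$ we get $K=L+xL'+O(x^2)$, where
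\[
L_{aa'}\neq0\ \ (a\in I\cup I'),\qquad L_{aa}=0\ \ (a\in I_0\cup I),\qquad L'_{aa}\neq0\ \ (a\in I_0).
\]
Any two elements of $I_0$ form an ascent, so $K_{aa}$ is the same for all $a\in I_0$. The same holds for $I_1$.

Let $b=z+1$, so that $b'=n$. Divide $K$ by $K_{bn}$, and conjugate so that $L_{aa'}=1$ for all $a\in I$. Put $\rho=-L_{nb}\neq0$, $\kappa=L_{nn}$ and $\xi=L'_{bb}$. By (\ref{N01}),
\[
N^1_{bn}=x^{-1}E_{bb}+(\xi+\kappa x^{-1})E_{nb}+xE_{nn}\in\cC_K.
\]
The $(b,b)$ and $(n,n)$ entries of this relation give
\[
K_{bb}=\varphi,\qquad K_{nn}=\kappa+\varphi,\qquad\text{where}\quad \varphi=\frac{\xi x+\kappa x^2}{1-x^2}.
\]
By Lemma \ref{L1}, $K$ commutes with $L$, which gives $K_{nb}=-\rho$. So $K=L+\varphi$ on the block $\{b,n\}$. The other blocks are determined by three further elements of $\cC_K$.
\begin{itemize}
\item For $a\in I$, $a\neq b$, we have $N^0_{an}=E_{ba}+E_{na'}$. So the block $\{a,a'\}$ equals the block $\{b,n\}$.
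\item For $a\in I_1$ we have $N^0_{an}=(e_b+\lambda e_n)e_a^T$ with $\lambda=L_{aa}$. So $K_{aa}=\lambda+\varphi$ and $\lambda^2-\kappa\lambda+\rho=0$.
\item For $a\in I_0$ we have $N^1_{ba}=e_a(\zeta e_b+xe_n)^T$ with $\zeta=L'_{aa}$. So $K_{aa}=\varphi-\rho x/\zeta$ and $\xi=\zeta+\rho/\zeta$.
\end{itemize}
If $I_1$ or $I_0$ is empty, choose $\lambda$ or $\zeta$ to be a root of the corresponding equation.

Multiply $K$ by $-1/\zeta$ and restore $L_{aa'}=1$ by a diagonal conjugation. This preserves all the relations above and makes $\zeta=-1$. With $\mu=\kappa-\lambda$ we have $\lambda\mu=\rho\neq0$, and $L$ is the matrix (\ref{L}). Moreover
\[
K=L+\rho x\Pi_b+\varphi,\qquad \xi=-1-\rho,\qquad L^2-\kappa L+\rho=\rho\Pi_b,\qquad L\Pi_b=0.
\]
These give $(1-xL)K=(1-\kappa x-x\varphi)(L-x)$. Hence $K$ is a scalar multiple of a seed.
\end{proof}

\end{document}
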